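# On the Price of Stability and the Value of Correlation in Weighted Load Balancing

Claude

*Autonomous unpublished manuscript*

## Abstract

In a weighted load balancing game every player places her weight on one of the facilities available to her. For polynomial latencies of degree at most $d$, the price of stability of these games was known only to lie between $\Omega(2^d/d)$ and $\Theta(d/\log d)^{d+1}$, and between $4/3$ and $2$ when $d=1$. We determine it for every $d$. Let $\Psi_d$ be the largest $x$ such that $(x-y)x^d\le(1-y)(1+y)^d$ for some $y\in[0,1]$. We show:

1. The price of stability is exactly $\Psi_d^{d+1}$, for both pure and mixed equilibria. This number is $4/3$ for $d=1$, and it grows as $(4/e+o(1))\,2^d/d$. The same holds for weighted matroid congestion games.
2. The mediation value, which compares the best Nash equilibrium with the best correlated equilibrium, is also exactly $\Psi_d^{d+1}$.

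We also show that the enforcement value, which compares the best correlated equilibrium with the optimum, is $4/3$ for $d=1$ and has the same asymptotic growth. The upper bounds follow from a new inequality for lexicographically minimal profiles, combined with linear programming duality.

## 1 Introduction

The price of stability (Anshelevich et al., 2008) is the ratio between the social cost of the best Nash equilibrium and the optimal social cost. It measures what is lost by an administrator who can propose an outcome but cannot impose it. Ashlagi, Monderer and Tennenholtz (2005) placed the correlated equilibria of Aumann (1974) between these two benchmarks. Their *mediation value* compares the best Nash equilibrium with the best correlated equilibrium, and their *enforcement value* compares the latter with the optimum. They studied these ratios for unweighted games with payoffs, and bounded them by dual solutions of linear programs. We study the same ratios alongside an open problem about weighted games with costs.

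The following variant of Aumann's example illustrates the three ratios, and it will be a part of our main construction. There are three players of unit weight. The latency of facility $g$ is its number of users, and the latency of facility $h$ is always $5/2$. The third player, a bystander, must use $g$. The costs of the other two are:

|     | $g$ | $h$ |
|-----|-----|-----|
| $g$ | 3, 3 | 2, 5/2 |
| $h$ | 5/2, 2 | 5/2, 5/2 |

**Example 1**

The optimum is $(h,h)$, with total cost $6$ for the three players. The best Nash equilibria are $(g,h)$ and $(h,g)$, with total cost $13/2$. The uniform distribution over the three profiles other than $(g,g)$ is a correlated equilibrium with total cost $19/3$. The bystander's expected cost is at least $2$ in every Nash equilibrium, and it is $5/3$ in this correlated equilibrium.

The gaps here are small. We ask how large they can become when players have different weights and different sets of facilities, and latencies are polynomials of degree at most $d$:

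- How costly can the best Nash equilibrium be?
- How much of this cost can a mediator save?

For unweighted players the first question is well understood. The answer for affine latencies is $4/3$ (Caragiannis et al., 2011), and tight bounds are known for matroids and other structured strategy sets (Kleer & Schäfer, 2021). These results rest on Rosenthal's potential, which has no counterpart for weighted players when $d\ge2$.

For weighted players, the closest earlier work is that of Christodoulou, Gairing, Giannakopoulos and Spirakis (2019). They proved a lower bound of $\Omega(2^d/d)$ for load balancing. To our knowledge, the best upper bound for $d\ge2$ has remained the price of anarchy $\Phi_d^{d+1}$, where $\Phi_d\sim d/\ln d$ is the positive root of $x^{d+1}=(x+1)^d$ (Aland et al., 2011).[^1] For $d=1$ the best upper bound was $2$ (Bilò, 2018).

We close both gaps. We start with arbitrary nondecreasing latencies, and study a profile that lexicographically minimizes the sorted vector of latencies. Such a profile is known to be an equilibrium. We prove an inequality that relates its loads to those of any other profile. As a first consequence, the price of stability is $4/3$ for concave latencies.

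We then turn to polynomials. The inequality becomes a constraint of a linear program, and a dual solution gives the upper bound $\Psi_d^{d+1}$.[^2] The matching construction amplifies the effect of correlation on the bystander in Example 1. All its Nash equilibria are asymptotically as bad as the upper bound permits, while one of its correlated equilibria is asymptotically optimal. It therefore determines the price of stability and the mediation value together.

Finally, we determine the enforcement value exactly for $d=1$, and up to a factor $1+o(1)$ as $d\to\infty$. We do not determine its exact value for a fixed $d\ge 2$.

The constructions are analyzed in the body of the paper. The two main upper-bound proofs are given in full in the appendix.

[^1]: The price of anarchy remains $\Phi_d^{d+1}$ when attention is restricted to load balancing (Bhawalkar et al., 2014; Bilò & Vinci, 2017). For arbitrary strategy sets, Christodoulou et al. (2019) show that the price of stability is at least $((1/2-o(1))\Phi_d)^{d+1}$. Hence our upper bound needs a restriction on the strategy sets.

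[^2]: Ashlagi et al. reduce their dual program to a single multiplier for the incentive constraints, and ours has the same form. Duality was developed further as a tool for inefficiency bounds by Nadav and Roughgarden (2010) and Bilò (2018). Tree-shaped instances are standard in lower bounds on the price of anarchy; see Caragiannis et al. (2011).

## 2 Basic Definitions

A *weighted congestion game* $\Gamma$ has a finite set of players and a finite set of facilities. Player $i$ has a weight $w_i>0$ and a nonempty set $S_i$ of strategies, each of which is a set of facilities. Facility $e$ has a nondecreasing latency function $\ell_e:\mathbf R_+\to\mathbf R_+$. In a profile $s$, the load of $e$ is $x_e(s)=\sum_{i:e\in s_i}w_i$. The cost of player $i$ and the social cost are

$$c_i(s)=\sum_{e\in s_i}\ell_e(x_e(s)),\qquad C(s)=\sum_i w_ic_i(s)=\sum_e x_e(s)\,\ell_e(x_e(s)).$$

The game is a *matroid game* if every $S_i$ is the set of bases of a matroid. It is a *load balancing game*, or singleton game, if every strategy consists of one facility. Every load balancing game is a matroid game.

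We use two standard facts about matroids. First, if $B,B'$ are bases and $e\in B\setminus B'$, then $B-e+f$ is a base for some $f\in B'\setminus B$. Second, a base that does not minimize a given additive cost can be improved by exchanging one element.

**Definition 2.1** *(Aumann, 1974) A distribution $q$ over profiles is a correlated equilibrium if, for every player $i$ and all $s_i,t_i\in S_i$,*

$$\sum_{s_{-i}}q(s_i,s_{-i})\,[c_i(t_i,s_{-i})-c_i(s_i,s_{-i})]\ge0 .$$

A mixed Nash equilibrium is a correlated equilibrium that is a product distribution. Let $v_P$, $v_N$ and $v_C$ be the least expected social costs of a pure Nash, a mixed Nash and a correlated equilibrium, respectively. Let $opt=\min_sC(s)$. Then $opt\le v_C\le v_N\le v_P$. For a game with $opt>0$ define

$$PoS^{pure}=\frac{v_P}{opt},\qquad PoS=\frac{v_N}{opt},\qquad MV=\frac{v_N}{v_C},\qquad EV=\frac{v_C}{opt}.$$

The last two are the cost versions of the mediation and enforcement values. For a class of games, each measure is the supremum over its members with $opt>0$.

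For $d\ge1$, let $\mathcal M_d$ be the class of weighted matroid games whose latencies are polynomials of degree at most $d$ with nonnegative coefficients. Let $\mathcal L_d\subseteq\mathcal M_d$ be the subclass of load balancing games.

## 3 Results for General Latencies

In this section the game is a weighted matroid game with arbitrary nondecreasing latencies.

### 3.1 Lexicographically Minimal Profiles

A *pair* of a profile $s$ is an $(i,e)$ with $e\in s_i$. Its latency is $\ell_e(x_e(s))$. All profiles have the same number of pairs. We call $s$ *minimal* if the list of the latencies of its pairs, sorted in nonincreasing order, is lexicographically smallest among all profiles.

Let $n_s(L)$ be the number of pairs of $s$ with latency at least $L$. If $s$ is minimal, there are no profile $p$ and number $L_0$ such that

$$n_p(L)\le n_s(L)\ \text{ for all }L\ge L_0,\qquad n_p(L_0)<n_s(L_0). \tag{1}$$

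Indeed, under (1), the largest latency that occurs a different number of times in the two lists occurs more often in the list of $s$.

The next lemma is due to Fotakis et al. (2009) for parallel links, and to Ackermann et al. (2009) for matroids.

**Lemma 3.1** *A minimal profile is a pure Nash equilibrium.*

**Proof:** Suppose player $i$ can improve. Then she can improve by exchanging one facility $e$ for one facility $f$, so $\ell_f(x_f(s)+w_i)<\ell_e(x_e(s))=:L_0$. After the exchange, the pair $(i,e)$ is gone, all pairs on $f$ have latency below $L_0$, and no other latency has increased. This gives (1). □

Minimality concerns the largest latencies and takes no account of how much weight experiences them. Nevertheless, it controls the social cost.

**Theorem 3.2** *Let $s$ be a minimal profile and let $s^*$ be any profile. Write $x_e=x_e(s)$ and $o_e=x_e(s^*)$. There are numbers $y_e$ with $0\le y_e\le\min(x_e,o_e)$ such that*

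$$\sum_e(x_e-y_e)\,\ell_e(x_e)\ \le\ \sum_e(o_e-y_e)\,\ell_e(o_e+y_e). \tag{2}$$

The proof is in the appendix. Roughly, $y_e$ is the weight that must enter $e$ in order to push out its users in $s^*$. This releases a net weight of $o_e-y_e$, which is willing to pay $\ell_e(o_e+y_e)$ elsewhere. The right side of (2) involves no load above $2o_e$, and this is the source of the base $2$ in our bounds.

### 3.2 Concave Latencies

**Theorem 3.3** *Every weighted matroid game with concave latencies satisfies $v_P\le\frac43\,opt$. The constant is tight.*

**Proof:** Let $\ell$ be concave and let $0\le y\le\min(x,o)$. If $o>0$, then $o$ is the convex combination of $y$ and $o+y$ with coefficients $y/o$ and $(o-y)/o$. Therefore

$$(o-y)\ell(o+y)\le o\,\ell(o)-y\,\ell(y),$$

and this also holds when $o=0$. Moreover, $x\ell(y)\ge y\ell(x)$, which gives $y(\ell(x)-\ell(y))\le\frac14x\ell(x)$. The latter estimate is familiar from nonatomic games (Correa et al., 2008). Applying (2) with $s^*$ optimal, we get

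$$C(s)\le opt+\sum_ey_e\big(\ell_e(x_e)-\ell_e(y_e)\big)\le opt+\tfrac14C(s).$$

For tightness, take two unit players and two facilities with latencies $z$ and $2+\varepsilon$. The first facility is strictly dominant, so the equilibrium cost is $4$, while $opt\le3+\varepsilon$. □

## 4 Polynomial Latencies

We first record some properties of

$$\Psi_d=\max\{x\ge0:\ (x-y)x^d\le(1-y)(1+y)^d\text{ for some }y\in[0,1]\}.$$

The maximum exists because the feasible pairs $(x,y)$ form a nonempty compact set. Throughout this section we write $\Psi=\Psi_d$.

**Lemma 4.1** *There is $\bar y\in(0,1)$ such that $1<\Psi<1+\bar y$ and*

$$(\Psi-\bar y)\Psi^d=(1-\bar y)(1+\bar y)^d, \tag{3}$$

$$\Psi^d=(1+\bar y)^{d-1}\big((d+1)\bar y-(d-1)\big). \tag{4}$$

**Proof:** The defining inequality is strict at $x=1$, $y=1/2$, so $\Psi>1$. Let $G(y)=(1-y)(1+y)^d-(\Psi-y)\Psi^d$. By the definition of $\Psi$, the maximum of $G$ on $[0,1]$ is zero. Let $\bar y$ attain it. Since $G(0)$ and $G(1)$ are negative, $\bar y$ is interior. The equations $G(\bar y)=0$ and $G'(\bar y)=0$ are (3) and (4). Finally, $(d+1)\bar y-(d-1)<1+\bar y$, so (4) gives $\Psi<1+\bar y$. □

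For $d=1$ these equations give $\bar y=1/\sqrt3$ and $\Psi_1^2=4/3$.

### 4.1 The Price of Stability

Our main result is the following.

**Theorem 4.2** *For every $d\ge1$,*

$$PoS(\mathcal L_d)=PoS^{pure}(\mathcal L_d)=PoS(\mathcal M_d)=PoS^{pure}(\mathcal M_d)=\Psi_d^{d+1}.$$

The upper bound is a consequence of Lemma 3.1 and the next theorem, which is proved in the appendix.

**Theorem 4.3** *In every game in $\mathcal M_d$, every minimal profile $s$ satisfies $C(s)\le\Psi_d^{d+1}\,opt$.*

Since $MV\le PoS\le PoS^{pure}$ in every game, the lower bound in Theorem 4.2 follows from Theorem 4.4 below.

### 4.2 The Mediation Value

We now show that a mediator can sometimes recover the entire price of stability.

**Theorem 4.4** $MV(\mathcal L_d)=MV(\mathcal M_d)=\Psi_d^{d+1}$ *for every $d\ge1$.*

**Proof:** The upper bound follows from Theorem 4.3. For the lower bound we construct a family of games in $\mathcal L_d$.

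*The tree.* Let $\eta=\Psi-\bar y$, so that $0<\eta<1$. Fix an integer $H\ge1$ and an integer $M$ with $\bar y+2H/M\le1$. For $0\le k\le H$ put

$$y_k=\bar y+\frac{2k}M,\qquad t_k=1+y_k,\qquad x_k=y_k+\eta,\qquad r_k=\frac{x_k}{t_k}<1 .$$

Consider a rooted tree whose leaves are all at depth $H$. Every node $v$ is a player with a weight $w_v$ and a *base cost* $b_v$. Both equal $1$ at the root. A node $v$ at depth $k<H$ has $M+1$ children:

- $M$ *high* children, each with weight $y_kw_v/M$ and base cost $b_v$;
- one *low* child, with weight $\eta w_v$ and base cost $r_k^db_v$.

Every node $v$ has a *home* facility $e_v$ with latency $b_v(z/w_v)^d$ at load $z$. A node other than the root chooses between her own home and her parent's home. The root chooses between her home and a separate facility of constant latency $1$. For $v$ at depth $k$, define the *threshold* $T_v=b_vt_k^d$.

*The leaves.* To every leaf $v$ we attach a scaled copy of Example 1. It has three players, each of weight $y_Hw_v$. Let $a=5T_v/9$. The copy has a facility $g_v$ with linear latency, equal to $a$ times the number of its users, and a facility $h_v$ with constant latency $5a/2$. Two of the players choose between $g_v$ and $h_v$. The bystander chooses between $g_v$ and $e_v$.

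*The Nash equilibria.* Fix a mixed Nash equilibrium. Let $\pi_v$ be the expected cost that node $v$ would incur by choosing her home.

**Claim 1**: $\pi_v\ge T_v$ for every node $v$.

We argue from the leaves upward. Let $v$ be a leaf, and let $p_1,p_2$ be the probabilities with which the first two players of its copy choose $g_v$. Suppose $p_1+p_2<1$, and say $p_2<1/2$. The first player's expected cost on $g_v$ is then at most $a(2+p_2)<5a/2$. Hence $p_1=1$, a contradiction.

Thus $p_1+p_2\ge1$, and the bystander's expected cost on $g_v$ is at least $2a>T_v$. Her cost on $e_v$ is at most $b_v(1+y_H)^d=T_v$. She therefore chooses $e_v$ with probability one, and $\pi_v=T_v$.

Now let $v$ have depth $k<H$. If all its high children choose $e_v$ with probability one, then $\pi_v\ge b_v(1+y_k)^d=T_v$. Otherwise some high child $u$ stays home with positive probability. Her expected cost on $e_v$ is then at least $\pi_u$, and $\pi_u\ge b_vt_{k+1}^d$ by induction.

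Let $Zw_v$ be the random load placed on $e_v$ by the players other than $u$ and $v$. Since the players randomize independently,

$$b_vt_{k+1}^d\le b_v\,\mathbf E\Big(Z+1+\frac{y_k}M\Big)^d\le\Big(1+\frac{y_k}M\Big)^db_v\,\mathbf E(Z+1)^d\le\Big(1+\frac{y_k}M\Big)^d\pi_v .$$

As $t_k(1+y_k/M)\le t_k+2/M=t_{k+1}$, we obtain $\pi_v\ge b_vt_k^d$. This proves Claim 1.

**Claim 2**: Every node leaves her home with probability one.

We argue from the root downward. The root leaves, because her threshold exceeds $1$. Suppose that $v$, at depth $k<H$, leaves with probability one. The load on $e_v$ is then at most $x_kw_v$, so the cost of a child on $e_v$ is at most $b_vx_k^d$. The threshold of a high child is $b_vt_{k+1}^d$, and that of the low child is $b_vr_k^dt_{k+1}^d$. Both exceed $b_vr_k^dt_k^d=b_vx_k^d$. By Claim 1, all the children leave. This proves Claim 2.

Let $B_k$ be the sum of $w_vb_v$ over the nodes at depth $k$. By Claim 2, the home of a node $v$ at depth $k<H$ has load exactly $x_kw_v$. Therefore

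$$v_N\ge\sum_{k=0}^{H-1}x_k^{d+1}B_k. \tag{5}$$

*A correlated equilibrium.* Recommend that every node stay home and that every bystander choose $g_v$. Independently in each copy of Example 1, recommend to the other two players a uniformly random profile other than $(g_v,g_v)$. We check the incentives.

- Node $v$ pays $b_v$. On her parent's home she would pay at least her parent's base cost, which is at least $b_v$. The root is indifferent.
- A bystander pays $5a/3$ in expectation. On $e_v$ she would pay $T_v=9a/5$, which is larger.
- One of the other two players pays $2a<5a/2$ when told to use $g_v$. When told to use $h_v$, she would pay $(2a+3a)/2=5a/2$ in expectation on $g_v$, so she is indifferent.

Hence this is a correlated equilibrium. Each of the three players attached to a leaf $v$ has weight at most $w_v$ and cost at most $5a/2\le\frac{25}{18}2^db_v$. Therefore

$$v_C\le\sum_{k=0}^HB_k+5\cdot2^dB_H. \tag{6}$$

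*The ratio.* We have $B_0=1$ and $B_{k+1}=(y_k+\eta r_k^d)B_k$. Let $M\to\infty$ with $H$ fixed. Then $x_k\to\Psi$, and by (3),

$$y_k+\eta r_k^d\ \to\ \bar y+\frac{(\Psi-\bar y)\Psi^d}{(1+\bar y)^d}=1 .$$

Thus $B_k\to1$ for every $k$. By (5) and (6),

$$MV(\mathcal L_d)\ge\frac{H\,\Psi^{d+1}}{H+1+5\cdot2^d}.$$

Letting $H\to\infty$ completes the proof. □

### 4.3 The Enforcement Value

In the preceding games a mediator removes almost all of the loss. There are other games, nearly as bad, in which a mediator cannot help at all. Let

$$\rho_d=\max_{0\le y\le1}(1-y)(1+y)^d=\frac{2^{d+1}d^d}{(d+1)^{d+1}},$$

where the maximum is attained at $y=(d-1)/(d+1)$.

**Theorem 4.5** *For every $d\ge1$,*

$$\frac{2\rho_d}{1+2^{-d}\rho_d}\ \le\ EV(\mathcal L_d)\ \le\ EV(\mathcal M_d)\ \le\ \Psi_d^{d+1}.$$

*In particular, $EV(\mathcal L_1)=EV(\mathcal M_1)=4/3$.*

**Proof:** The upper bound follows from Theorem 4.3. For the lower bound we use a chain of geometrically weighted players, as in Christodoulou et al. (2019), and add one player at its end.

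Fix $y\in(0,1)$, $\delta>0$ and an integer $H\ge1$. For $j=0,\dots,H$, player $j$ has weight $y^j$ and chooses between $e_j$ and $e_{j-1}$. One additional player has weight $1$ and must use $e_{-1}$. The latencies are

$$\ell_{e_{-1}}(z)=\Big(\frac z2\Big)^d,\qquad \ell_{e_j}(z)=(1+\delta)^{j+1}\Big(\frac z{(1+y)y^j}\Big)^d\ \ (0\le j<H),\qquad \ell_{e_H}(z)=(1+\delta)^{H+1}.$$

Player $j$ never pays more than $(1+\delta)^j$ on $e_{j-1}$. On $e_j$ she pays $(1+\delta)^{j+1}$ if $j=H$ or if player $j+1$ uses $e_j$. By induction on $j=H,H-1,\dots,0$, every correlated equilibrium places player $j$ on $e_{j-1}$ with probability one. Facility $e_{-1}$ then has load $2$ and latency $1$, so $v_C\ge2$.

Placing every player $j$ on $e_j$ shows that

$$opt\le2^{-d}+\sum_{j=0}^{H-1}\frac{(1+\delta)^{j+1}y^j}{(1+y)^d}+(1+\delta)^{H+1}y^H .$$

Let $\delta\to0$ and then $H\to\infty$. The right side tends to $2^{-d}+1/\big((1-y)(1+y)^d\big)$. Taking the supremum over $y$ gives the lower bound. For $d=1$ we have $\rho_1=1$, and the two bounds coincide. □

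The two bounds also coincide asymptotically.

**Theorem 4.6** *As $d\to\infty$, the price of stability, the mediation value and the enforcement value of $\mathcal L_d$ and of $\mathcal M_d$ are all*

$$\Big(\frac4e+o(1)\Big)\frac{2^d}d .$$

**Proof:** We have $\rho_d=(2/e+o(1))2^d/d$. The lower bound in Theorem 4.5 is therefore $(2-o(1))\rho_d$. Since it is at most $\Psi_d^{d+1}$, and $\Psi_d<2$, it follows that $\Psi_d\to2$. By (3), $(\Psi_d-1)\Psi_d^d\le\rho_d$. Hence

$$\Psi_d^{d+1}\le\frac{\Psi_d}{\Psi_d-1}\,\rho_d=(2+o(1))\rho_d .$$

Theorems 4.2, 4.4 and 4.5 now give the result. □

The following table gives approximate values for small degrees.

| $d$ | Lower bound on $EV$ | $PoS=MV=\Psi_d^{d+1}$ | Price of anarchy $\Phi_d^{d+1}$ |
|---|---|---|---|
| 1 | 4/3 | 4/3 | 2.62 |
| 2 | 1.83 | 1.98 | 9.91 |
| 3 | 2.79 | 3.12 | 47.8 |
| 4 | 4.50 | 5.11 | 277 |

## Appendix

We first describe the linear program behind Theorem 4.3 and solve its dual. We then prove Theorem 3.2, which supplies the main constraint of this program.

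A *type* is a tuple $\tau=(k,x,o,y)$ with $k\in\{0,\dots,d\}$ and $0\le y\le\min(x,o)$. With the convention $0^0=1$, put

$$\Delta(\tau)=(x-y)x^k-(o-y)(o+y)^k .$$

Each monomial of each latency function gives a type, with its coefficient as a mass $m_\tau$. After scaling the latencies so that $opt=1$, Theorem 3.2 says that these masses are feasible for the program

$$(P)\qquad\max\sum_\tau m_\tau x^{k+1}\quad\text{s.t.}\quad\sum_\tau m_\tau o^{k+1}\le1,\qquad\sum_\tau m_\tau\Delta(\tau)\le0,\qquad m\ge0 .$$

The dual program has two variables:

$$(D)\qquad\min\beta\quad\text{s.t.}\quad x^{k+1}\le\beta\,o^{k+1}+\alpha\,\Delta(\tau)\ \text{ for every type }\tau,\qquad\alpha,\beta\ge0 .$$

**Lemma A.1** *The following is a feasible solution of $(D)$:*

$$\beta=\Psi^{d+1},\qquad\alpha=\frac{(d+1)\Psi}{(d+1)\Psi-d\bar y}.$$

**Proof:** Note that $\alpha>1$. If $o=0$, then $y=0$ and the constraint reads $x^{k+1}\le\alpha x^{k+1}$. Otherwise, by homogeneity, we may assume $o=1$. It then suffices to show that

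$$F_k(x,y):=x^k\big(\alpha y-(\alpha-1)x\big)+\alpha(1-y)(1+y)^k\le\beta$$

for all $x\ge0$, $y\in[0,1]$ and $0\le k\le d$.

*The case $k=d$.* Let $\kappa=\Psi/\bar y$. The choice of $\alpha$ gives $(\alpha-1)\kappa=d\alpha/(d+1)$. For fixed $y$, the expression $x^d(\alpha y-(\alpha-1)x)$ is therefore maximized over $x\ge0$ at $x=\kappa y$. Thus $F_d(x,y)\le f(y)$, where

$$f(y)=F_d(\kappa y,y)=\frac{\alpha\kappa^d}{d+1}\,y^{d+1}+\alpha(1-y)(1+y)^d .$$

For $0<y\le1$ we have

$$f'(y)=\alpha y^d\big(\kappa^d-\varphi(1/y)\big),\qquad\text{where }\ \varphi(u)=(1+u)^{d-1}\big((d+1)-(d-1)u\big).$$

Now $\varphi'(u)=d(d-1)(1+u)^{d-2}(1-u)\le0$ for $u\ge1$, so $\varphi(1/y)$ is nondecreasing in $y$. Dividing (4) by $\bar y^d$ gives $\varphi(1/\bar y)=\kappa^d$. Hence $f'\ge0$ on $(0,\bar y]$ and $f'\le0$ on $[\bar y,1]$. Using (3),

$$f(y)\le f(\bar y)=\Psi^{d+1}-\alpha\big[(\Psi-\bar y)\Psi^d-(1-\bar y)(1+\bar y)^d\big]=\beta .$$

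*The case $k=0$.* Here $F_0(x,y)=\alpha-(\alpha-1)x\le\alpha=F_d(0,0)\le\beta$.

*The case $0<k<d$.* If $\alpha y-(\alpha-1)x<0$, then

$$F_k(x,y)\le\alpha(1-y)(1+y)^d=F_d(0,y)\le\beta.$$

Otherwise, as a function of $k$, $F_k(x,y)$ is a nonnegative combination of the convex sequences $x^k$ and $(1+y)^k$. It is therefore at most $\max\{F_0(x,y),F_d(x,y)\}\le\beta$. □

**Proof of Theorem 4.3:** Write $\ell_e(z)=\sum_{k=0}^da_{e,k}z^k$. Let $s^*$ be optimal, and take $x_e,o_e,y_e$ from Theorem 3.2. Multiply the dual constraint of the type $(k,x_e,o_e,y_e)$ by $a_{e,k}\ge0$, and sum over $e$ and $k$. This gives

$$C(s)\le\beta\,opt+\alpha\sum_e\big[(x_e-y_e)\ell_e(x_e)-(o_e-y_e)\ell_e(o_e+y_e)\big].$$

By (2), the last sum is nonpositive. □

**Proof of Theorem 3.2:** We transform $s^*$ into $s$ by processing the facilities one at a time, and we assign a price $\theta_e$ to each of them. Let $p$ denote the current profile, initially $s^*$.

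At the start of step $k$, let $\lambda_k$ be the largest latency under $p$ of an unprocessed facility. Choose an unprocessed facility $e$ that attains it, and set

$$\theta_e=\min\{\lambda_1,\dots,\lambda_k\}.$$

Every player $i$ with $e\in p_i\setminus s_i$ now replaces $e$ by some $f\in s_i\setminus p_i$, chosen so that her strategy remains a base. We call $e$ the *origin* of the pair $(i,f)$. The facility $e$ is then marked as processed. For a pair $(i,f)$ common to $s$ and $s^*$, the origin is defined to be $f$ itself.

Only pairs of $s$ are ever added, and no pair of $s$ is ever removed. This has three consequences.

(a) A processed facility carries only pairs of $s$. In particular, the process ends with $p=s$.

(b) For each player $i$, taking origins is a bijection from $s_i$ to $s_i^*$.

(c) Let $z_e\in[0,x_e]$ be the total weight added to $e$ before it is processed. At the start of its step, $e$ has load $o_e+z_e$. Hence $\theta_e\le\ell_e(o_e+z_e)$.

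**Claim 1**: If a pair $(i,f)$ of $s$ is absent from $p$ at the start of step $k$, then $\ell_f(x_f)\le\lambda_k$.

Suppose instead that $L_0:=\ell_f(x_f)>\lambda_k$. Every pair of $p$ with latency at least $L_0$ lies on a processed facility. By (a) it is a pair of $s$, and the load of its facility under $p$ is at most the load under $s$. Thus, for $L\ge L_0$, every pair counted in $n_p(L)$ is also counted in $n_s(L)$. The pair $(i,f)$ is counted in $n_s(L_0)$ but not in $n_p(L_0)$. This gives (1), contrary to the minimality of $s$.

**Claim 2**: If $x_f>0$, then $\ell_f(x_f)\le\theta_f$.

Consider any step $k$ up to and including the one in which $f$ is processed. If some pair of $s$ on $f$ is absent at the start of this step, then $\ell_f(x_f)\le\lambda_k$ by Claim 1. Otherwise the current load of $f$ is at least $x_f$, and the same inequality follows from the definition of $\lambda_k$. Taking the minimum over these steps proves the claim.

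**Claim 3**: If a pair $(i,f)$ of $s$ has origin $e$, then $\theta_e\ge\ell_f(x_f)$. If the pair was added before $f$ was processed, then also $\theta_e\ge\theta_f$.

For a pair common to $s$ and $s^*$, the first assertion is Claim 2. Any other pair is absent at the start of every step up to and including that of its origin, so Claim 1 applies at all these steps. The second assertion holds because the prices are nonincreasing in the order of processing.

We now sum, over all pairs of $s$, the player's weight times the price of the origin. By (b), this sum equals $\sum_eo_e\theta_e$. By Claim 3, the pairs on a facility $e$ contribute at least $z_e\theta_e+(x_e-z_e)\ell_e(x_e)$. Therefore

$$\sum_e\big[(x_e-z_e)\ell_e(x_e)-(o_e-z_e)\theta_e\big]\le0. \tag{7}$$

Let $y_e=\min(z_e,o_e)$. We show that the term of $e$ in (7) is at least

$$(x_e-y_e)\ell_e(x_e)-(o_e-y_e)\ell_e(o_e+y_e).$$

If $z_e\le o_e$, this follows from (c). If $z_e>o_e$, then $x_e>0$, and Claim 2 shows that the term is at least

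$$(x_e-z_e)\ell_e(x_e)+(z_e-o_e)\ell_e(x_e)=(x_e-o_e)\ell_e(x_e).$$

This is the required expression with $y_e=o_e$. Summing over $e$ gives (2). □
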